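\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\Lh}{L^{\mathrm{K}}_{\mathrm{h}}}
\newcommand{\Loc}{(\textbf{Loc})}
\newcommand{\Hom}{(\textbf{Hom})}
\newcommand{\Glo}{(\textbf{Glo})}

\title{Global Distance Distributions and Inverse Problems for Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The global distance distribution of a metric graph is the law of the distance between two random points. The finer local distribution records the law of the distance from each base point. M\'emoli and Needham proved that the local distribution distinguishes a metric tree from all nearby trees. We show that one may replace trees by graphs in this theorem, or the local distribution by the global one, but not both. A tree shares its global distribution with only finitely many metric graphs, and the same is true of any graph and its local distribution, whereas a graph with a single cycle can be deformed continuously without changing its global distribution. We also disprove the conjecture of M\'emoli and Needham that the global distribution determines homotopy type: graphs with first Betti numbers $b\le b'$ can share a global distribution if and only if $b'\le b(b+1)/2$. Finally, we show that the global distribution is injective on graphs with rationally independent edge lengths.
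\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Histograms of distances are among the simplest tools for comparing shapes which do not lie in a common ambient space. For a compact metric space $X$ with a probability measure $\mu_X$, the \emph{local} and \emph{global distance distributions} are
\[
h_X(x,r):=\mu_X\{x'\mid d(x,x')\le r\},\qquad H_X(r):=\int_X h_X(x,r)\,\mu_X(dx).
\]
Local distributions are compared by the pseudometric
\[
\Lh(X,Y):=\inf_{\pi}\int_{X\times Y}\int_0^\infty|h_X(x,r)-h_Y(y,r)|\,dr\,\pi(dx\times dy),
\]
where $\pi$ ranges over couplings of $\mu_X$ and $\mu_Y$. If $\Lh(X,Y)=0$ then $H_X=H_Y$, but not conversely.

Boutin and Kemper \cite{BK} proved local and generic injectivity results for the global distribution of a Euclidean point cloud. M\'emoli and Needham \cite{MN} organized such questions into a family of inverse problems, including local injectivity \Loc, characterization of homotopy type \Hom\ and global injectivity \Glo. Their counterpart of the local Boutin--Kemper theorem concerns metric trees with normalized length measure \cite[Section 4.4]{MN}: \emph{for every metric tree $T$ there is $\epsilon_T>0$ such that any metric tree $T'$ with $\dgh(T,T')<\epsilon_T$ and $\Lh(T,T')=0$ is isomorphic to $T$.} Here $\dgh$ is Gromov--Hausdorff distance. For general metric graphs, they showed that $\Lh=0$ implies homotopy equivalence, and obtained an isomorphism when the local distributions are matched by a \emph{continuous} measure-preserving map. These results leave three problems.
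\begin{enumerate}
\item Does local injectivity hold for graphs with cycles? Does it hold for the global distribution, as it does for point clouds?
\item Does the global distribution determine the homotopy type of a metric graph, as conjectured in \cite[Section 4.1]{MN}?
\item Does the global distribution distinguish generic metric graphs?
\end{enumerate}
This paper answers all three. Related results are known for other invariants. Graphs with rationally independent edge lengths are distinguished by their Laplace spectra \cite{GS,KN}, and Oudot and Solomon \cite{OS} proved local and generic injectivity for an invariant which assigns a persistence diagram to every base point. The particular difficulty of the global distribution is that it superimposes the contributions of all base points. These contributions have signs, and an edge length can cancel out of the data entirely.

\subsection{Overview of Main Results}

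\paragraph{Section \ref{sec:dist}.} We express $H_G$ as a piecewise quadratic function and interpret the jumps of its derivative in terms of cycles.

\paragraph{Section \ref{sec:hom}.} The homotopy type conjecture is false, and we find the exact extent of its failure.

\begin{theorem*}[Theorem \ref{thm:hom}]
For integers $0\le b\le b'$, there are metric graphs with first Betti numbers $b$ and $b'$ and the same global distribution if and only if $b'\le b(b+1)/2$ \Hom.
\end{theorem*}

\paragraph{Section \ref{sec:loc}.} This section contains the main result, which strengthens the local injectivity theorem of \cite{MN} in two directions and shows that they cannot be combined.

\begin{theorem*}[Theorems \ref{thm:trees}, \ref{thm:local} and \ref{thm:family}]
The following hold, with graphs counted up to isomorphism \Loc.
\begin{enumerate}
\item For every metric tree $T$, only finitely many metric graphs $G$ satisfy $H_G=H_T$.
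\item For every metric graph $G$, only finitely many metric graphs $G'$ satisfy $\Lh(G,G')=0$.
\item For every $b\ge1$, there is a continuous family of pairwise nonisometric metric graphs with first Betti number $b$ and the same global distribution.
\end{enumerate}
\end{theorem*}

The first statement has no genericity hypothesis. We control the cancellations by reducing a hypothetical deformation modulo $2$ and comparing energies. The local injectivity which follows is listed as open in \cite[Table 1]{MN}. A family with constant global distribution also appears in \cite{MN}, but it consists of nonuniform densities on a fixed circle. In the third statement the measure is always uniform and the metric varies.

\paragraph{Section \ref{sec:generic}.} We prove an analogue of the generic Boutin--Kemper theorem for every combinatorial type.

\begin{theorem*}[Theorem \ref{thm:generic}]
A metric graph with rationally independent edge lengths is determined by its global distribution among all such graphs, and among all graphs with at most as many edges. It is determined by its local distribution among all metric graphs \Glo.
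\end{theorem*}

\paragraph{Section \ref{sec:discussion}.} We tabulate the results and state a remaining question.

\section{Distance Distributions of Metric Graphs}\label{sec:dist}

\subsection{Preliminaries}

A \emph{metric graph} $G$ is a connected space glued from finitely many compact intervals along their endpoints, with its shortest path metric $d$. Loops and parallel edges are allowed. We write $\lambda$ for length measure and $|G|$ for total length, and set $\mu_G=\lambda/|G|$. Isometries preserve $\mu_G$, so isomorphism, written $G\approx G'$, is the same as isometry.

The set $V$ of \emph{vertices} consists of the points of degree different from $2$, and the set $E$ of \emph{edges} consists of the components of $G\setminus V$. The exception is the circle, on which we declare one point to be a vertex. The length of an edge $e$ is $\ell_e$, and we put $\kappa_v:=2-\deg(v)$. The first Betti number $\beta_1(G)=|E|-|V|+1$ is a complete homotopy invariant. We call $G$ \emph{generic} if its edge lengths are linearly independent over $\Q$.

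A \emph{cycle} is an embedded circle. Two of its points are \emph{antipodal} if they divide it into arcs of equal length, and the cycle is \emph{isometric} if $d$ restricts to its arclength metric. It is a standard fact (cf.\ \cite{Ho}) that the isometric cycles span $H_1(G;\F_2)$. Indeed, any other cycle has a chord shorter than both arcs joining its ends, and is therefore a sum of two shorter cycles.

It is convenient to work with
\[
U_G(r):=\lambda\otimes\lambda\{(x,y)\mid d(x,y)>r\}=|G|^2(1-H_G(r)),\qquad r\ge0.
\]
Since $U_G(0)=|G|^2$ and $H_G(r)=2r/|G|+O(r^2)$, the functions $U_G$ and $H_G$ determine each other. In particular, all of our examples can be rescaled to meet the convention $|G|=1$ of \cite{MN}.

\subsection{Breakpoints of the Global Distribution}

For an edge $f$ with ends $v_0,v_1$ and a vertex $u$, let
\[
\delta_f:=d(v_0,v_1),\qquad \tau_f:=\frac{\ell_f+\delta_f}{2},\qquad m(u,f):=\frac{\ell_f+d(u,v_0)+d(u,v_1)}{2}.
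\]
For an edge $e\ne f$ with ends $u_0,u_1$, let $d_{ij}:=d(u_i,v_j)$ and
\[
A:=\frac{\ell_e+\ell_f+d_{00}+d_{11}}{2},\qquad B:=\frac{\ell_e+\ell_f+d_{01}+d_{10}}{2},\qquad c(e,f):=\min\{A,B\}.
\]
Write $[t]$ for the indicator function of $\{t\}$ and $a_+$ for $\max\{a,0\}$. The following computation treats one pair of edges at a time, as is done for the mean distance in \cite{GMS}.

\begin{lemma}\label{lem:formula}
We have $U_G(r)=\sum_{t>0}\big(Q_G(t)(t-r)_+^2+2J_G(t)(t-r)_+\big)$, where $Q_G$ and $J_G$ are the functions on $(0,\infty)$ given by
\begin{align}
Q_G&=\sum_f[\delta_f]+\sum_{\{e,f\}}\Big(4[c(e,f)]-2\sum_i[m(u_i,f)]-2\sum_j[m(v_j,e)]+\sum_{i,j}[d_{ij}]\Big),\label{eq:Q}\\
J_G&=\sum_f(\ell_f-\delta_f)[\tau_f]+\sum_{\{e,f\}}2|A-B|\,[c(e,f)].\label{eq:J}
\end{align}
Here $\{e,f\}$ ranges over unordered pairs of distinct edges. Both $Q_G$ and $J_G$ are determined by $H_G$.
\end{lemma}

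\begin{proof}
On $f\times f$ we have $d(x,y)=\min\{|x-y|,2\tau_f-|x-y|\}$. The set $\{d>r\}$ therefore has area $(\delta_f-r)_+^2+2(\ell_f-\delta_f)(\tau_f-r)_+$ there.

On $e\times f=(0,\ell_e)\times(0,\ell_f)$, put $x_0=x$, $x_1=\ell_e-x$, $y_0=y$ and $y_1=\ell_f-y$. The distance is $D:=\min_{i,j}D_{ij}$, where $D_{ij}:=d_{ij}+x_i+y_j$. Extend these functions to the plane. By the triangle inequality,
\begin{equation}\label{eq:halfplane}
D_{ij}\le D_{1-i,j}\ \text{ on }\{x_i\le0\},\qquad D_{ij}\le D_{i,1-j}\ \text{ on }\{y_j\le0\}.
\end{equation}
Since $D_{00}+D_{11}=2A$ and $D_{01}+D_{10}=2B$, the set $\{D>r\}$ is a tilted rectangle of area
\[
2(A-r)_+(B-r)_+=2(c(e,f)-r)_+^2+2|A-B|(c(e,f)-r)_+.
\]
By \eqref{eq:halfplane}, it meets $\{x_i\le0\}$, $\{y_j\le0\}$ and $\{x_i\le0,\,y_j\le0\}$ in triangles of areas $(m(u_i,f)-r)_+^2$, $(m(v_j,e)-r)_+^2$ and $\frac12(d_{ij}-r)_+^2$. Apply inclusion--exclusion, and double to account for $f\times e$. The last claim holds because the functions $(t-r)_+$ and $(t-r)_+^2$, $t>0$, are linearly independent on $r\ge0$.
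\end{proof}

We call $t>0$ a \emph{breakpoint} of $G$ if $Q_G(t)\ne0$ or $J_G(t)\ne0$. To interpret $J_G$, let $x\ne y$ be points which are not vertices, and choose arclength coordinates $\xi,\eta$ centered at them. Near $(x,y)$ the distance is $d(x,y)+\min(\pm\xi\pm\eta)$, where the pairs of signs which occur record the directions in which shortest paths leave $x$ and $y$. We call $(x,y)$ a \emph{ridge pair} if exactly two pairs of signs occur and they are opposite.

\begin{lemma}\label{lem:ridge}
Let $t>0$.
\begin{enumerate}
\item[(a)] $J_G(t)=\int_G\#\{y\mid(x,y)\text{ is a ridge pair at distance }t\}\,\lambda(dx)$.
\item[(b)] A ridge pair at distance $t$ is an antipodal pair on a cycle of length $2t$.
\item[(c)] Let $x,y\notin V$ be antipodal on a cycle of length $2t$. If all antipodal pairs of the cycle near $(x,y)$ are at distance $t$, then $(x,y)$ is a ridge pair.
\end{enumerate}
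\end{lemma}

\begin{proof}
(a) In $f\times f$, the ridge pairs form the two segments $|x-y|=\tau_f$, each of which projects to an interval of length $(\ell_f-\delta_f)/2$. In $e\times f$ there are none if $A=B$. If, say, $A<B$, they are the points where $D_{00}=D_{11}=A<\min\{D_{01},D_{10}\}$. In the plane this condition defines a segment whose projection has length $B-A$, and the segment lies in $e\times f$ by \eqref{eq:halfplane}. Summing over ordered pairs of edges gives \eqref{eq:J}.

(b) Choose a shortest path for each of the two pairs of signs. If the paths met at an interior point, splicing them there would give a shortest path with a third pair of signs.

(c) Orient both coordinates along the cycle, so that the antipodal pairs are given by $\xi=\eta$. The two halves of the cycle contribute the terms $\pm(\xi-\eta)$. Either of the terms $\pm(\xi+\eta)$ would put some nearby antipodal pairs at distance less than $t$.
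\end{proof}

If $G$ has the global distribution of a circle, then $J_G(|G|/2)>0$, so $G$ contains a cycle of length $|G|$ and is itself that circle. This recovers a result of \cite[Section 4.3]{MN} and lets us exclude circles when convenient.

\begin{lemma}\label{lem:edges}
If $G$ is not a circle, then $|E|\le3-3\beta_1(G)-2\sum_{t>0}Q_G(t)$, with equality if and only if all degrees are at most $3$.
\end{lemma}

\begin{proof}
The coefficients on the right side of \eqref{eq:Q} add up to $|E|$, and the coefficient of the discarded term $[0]$ is $\sum_v\binom{\deg v}{2}$. Hence $-2\sum_{t>0}Q_G(t)=\sum_v\deg v\,(\deg v-2)$. The right side of the inequality minus the left is then $\sum_v(\deg v-1)(\deg v-3)$, and no vertex has degree $2$.
\end{proof}

\section{Homotopy Type Characterization}\label{sec:hom}

We begin with a counterexample to the conjecture of \cite{MN}.

\begin{example}\label{ex:bundles}
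Let $G(k_1,\dots,k_p)$ consist of a hub joined to points $w_1,\dots,w_p$, using a bundle of $k_i$ parallel unit intervals for $w_i$. Take points at distances $x$ and $y$ from the hub. Their distance is $|x-y|$ if they lie on the same interval, $\min\{x+y,2-x-y\}$ if they lie on different intervals of one bundle, and $x+y$ otherwise. The global distribution thus depends only on $\sum k_i$ and $\sum\binom{k_i}{2}$, while $\beta_1=\sum(k_i-1)$. In particular, $G(3,1,1,1)$ and $G(2,2,2)$ have the same global distribution and have Betti numbers $2$ and $3$.
\end{example}

These graphs already exhibit the largest possible discrepancy.

\begin{theorem}[Betti Numbers of Graphs with a Common Global Distribution \Hom]\label{thm:hom}
Let $0\le b\le b'$ be integers. There exist metric graphs $G,G'$ with $\beta_1(G)=b$, $\beta_1(G')=b'$ and $H_G=H_{G'}$ if and only if $b'\le b(b+1)/2$. In particular, $H_G$ determines the homotopy type of $G$ when $\beta_1(G)\le1$.
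\end{theorem}

The proof uses the weighted count of cycles
\[
N(G):=\sum_{t>0}\frac{J_G(t)}{2t},
\]
which is determined by $H_G$, together with the following lemma. We prove the lemma after the theorem.

\begin{lemma}\label{lem:N}
If $\beta_1(G)=b$, then $b\le N(G)\le b(b+1)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
If $H_G=H_{G'}$, then $b'\le N(G')=N(G)\le b(b+1)/2$.

For the converse we may assume $0<b'-b\le\binom b2$. Let $a\in\{2,\dots,b\}$ be least with $\binom a2\ge b'-b$, and put $j:=\binom a2-(b'-b)$. Then $0\le j\le a-2$, and
\[
b'+j=\binom a2+b\ge\binom{a+1}{2}\ge3(a-2)\ge3j.
\]
In Example \ref{ex:bundles}, give $G$ one bundle of size $a+1$ and $b-a$ bundles of size $2$. Give $G'$ exactly $j$ bundles of size $3$ and $b'-2j$ bundles of size $2$. The Betti numbers are $b$ and $b'$, and $\sum\binom{k_i}2=b'+j$ for both graphs. Adding bundles of size $1$ to one of them equalizes $\sum k_i$ without changing these quantities.
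\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:N}}

By \eqref{eq:J},
\[
N(G)=\sum_f\frac{\ell_f-\delta_f}{\ell_f+\delta_f}+\sum_{\{e,f\}}\frac{|A-B|}{\min\{A,B\}}.
\]
This is continuous in the edge lengths, so we may assume that $G$ is generic. Distinct cycles then have distinct lengths.

There are at least $b$ isometric cycles, and one of length $2t$ gives $J_G(t)\ge2t$ by Lemma \ref{lem:ridge}(a) and (c). This proves the lower bound.

Now suppose $J_G(t)>0$. By Lemma \ref{lem:ridge}(b), all ridge pairs at distance $t$ are antipodal on the unique cycle $C_t$ of length $2t$. Hence $J_G(t)\le2t$, and it suffices to bound the number of such $t$. For each, choose a ridge pair at distance $t$, lying on edges $e_t$ and $f_t$. Orient the edges, regard $H_1(G;\R)$ as a subspace of $\R^E$, and consider on it the quadratic form
\[
q_t(\gamma):=\gamma(e_t)\gamma(f_t).
\]
We have $q_t(C_t)=\pm1$. For $s<t$ we have $q_t(C_s)=0$, because $C_s$ cannot contain two points at distance $t$. The forms $q_t$ are therefore linearly independent, and they lie in a space of dimension $b(b+1)/2$. \qed

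\section{Local Injectivity}\label{sec:loc}

Nonisometric compact metric spaces are at positive Gromov--Hausdorff distance. An invariant is therefore locally injective at $G$, in the sense of \Loc, as soon as only finitely many isomorphism classes share its value at $G$.

\subsection{The Global Distribution of a Metric Tree}

\begin{theorem}[Local Injectivity of Global Distributions for Metric Trees \Loc]\label{thm:trees}
Let $T$ be a metric tree. Up to isomorphism, only finitely many metric graphs $G$ satisfy $H_G=H_T$, and all of them are trees. Consequently, there is $\epsilon_T>0$ such that every metric graph $G$ with $\dgh(T,G)<\epsilon_T$ and $H_G=H_T$ is isomorphic to $T$.
\end{theorem}

Finiteness cannot be improved to uniqueness, since nonisomorphic trees can even have $\Lh=0$ \cite[Section 4.1]{MN}.

We first simplify \eqref{eq:Q} for a tree. Label the ends of $e\ne f$ so that $u_0,v_0$ are the closest pair. Then $c(e,f)=d_{11}$, $m(u_i,f)=d_{i1}$ and $m(v_j,e)=d_{1j}$, so $\{e,f\}$ contributes $\sum_{i,j}(-1)^{i+j}[d_{ij}]$. Thus, for vertices $u\ne v$, each choice of an edge at $u$ and an edge at $v$ contributes $\pm[d(u,v)]$, with a factor $-1$ for each choice which lies on the path from $u$ to $v$. The term $[\delta_f]$ accounts for choosing the same edge twice. Summing gives
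\begin{equation}\label{eq:tree}
Q_T=\sum_{\{u,v\}}\kappa_u\kappa_v\,[d(u,v)],
\end{equation}
where $\{u,v\}$ ranges over unordered pairs of distinct vertices.

The key lemma says that the signs in \eqref{eq:tree} are rigid. It rests on an extremal property of the vector $\kappa$, whose special role for distance matrices of trees goes back to Graham and Lov\'asz \cite{GL}.

\begin{lemma}\label{lem:sign}
Let $T$ be a metric tree and let $\varepsilon:V\to\{\pm1\}$. If $\sum_{\{u,v\}}\varepsilon_u\varepsilon_v\kappa_u\kappa_v[d(u,v)]=Q_T$, then $\varepsilon$ is constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
If $H_G=H_T$, then $G$ is a tree by Theorem \ref{thm:hom}, and Lemma \ref{lem:edges} bounds its number of edges. We may therefore fix the underlying combinatorial tree $(V,E)$ and show that only finitely many length vectors $\ell\in\R_{>0}^E$ give $Q_G=Q_T$.

For $\sigma\in\R^E$, let $d_\sigma(u,v)$ be the sum of $\sigma_e$ over the path from $u$ to $v$. A solution $\ell$ partitions the pairs $\{u,v\}$ into classes according to the value of $d_\ell$. We \emph{mark} a class with this value if the value lies in the support of $Q_T$. By \eqref{eq:tree},
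\begin{equation}\label{eq:unmarked}
\sum_{\{u,v\}\in K}\kappa_u\kappa_v=0\qquad\text{for every unmarked class }K.
\end{equation}
There are finitely many possible marked partitions, so it is enough to show that each arises from at most one solution.

Suppose that $\ell\ne\ell'$ have the same marked partition. Consider the conditions on $\sigma\in\R^E$ that $d_\sigma$ be constant on each class and zero on each marked class. They form a homogeneous linear system with integer coefficients, and $\ell-\ell'$ is a nonzero solution. Hence there is an integer solution $\sigma$ with at least one odd coordinate.

Fix a vertex $o$ and set $\varepsilon_v:=(-1)^{d_\sigma(o,v)}$. Then $\varepsilon_u\varepsilon_v=(-1)^{d_\sigma(u,v)}$ is constant on each class and equals $1$ on each marked class. By \eqref{eq:unmarked}, the hypothesis of Lemma \ref{lem:sign} holds for the tree with lengths $\ell$. But $\varepsilon$ changes sign across any edge with $\sigma_e$ odd, which contradicts the lemma.
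\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:sign}}

Put $\nu_v:=\varepsilon_v\kappa_v$. Taking the total mass and the first moment in the hypothesis gives
\begin{equation}\label{eq:moments}
\sum_{\{u,v\}}\nu_u\nu_v=\sum_{\{u,v\}}\kappa_u\kappa_v,\qquad
\sum_{\{u,v\}}\nu_u\nu_v\,d(u,v)=\sum_{\{u,v\}}\kappa_u\kappa_v\,d(u,v).
\end{equation}
As $\nu_v^2=\kappa_v^2$, the first identity yields $(\sum\nu_v)^2=(\sum\kappa_v)^2=4$. Replacing $\varepsilon$ by $-\varepsilon$ if necessary, assume $\sum\nu_v=2$. Let $a_e$ and $2-a_e$ be the sums of $\nu$ over the two sides of an edge $e$. Then
\[
\sum_{\{u,v\}}\nu_u\nu_v\,d(u,v)=\sum_e\ell_e\,a_e(2-a_e)=|T|-\sum_e\ell_e(a_e-1)^2.
\]
A side with $k$ vertices has degree sum $2k-1$, so $\kappa$ sums to $1$ over each side of each edge. The same computation for $\kappa$ thus gives $|T|$, and the second identity in \eqref{eq:moments} forces $a_e=1$ for all $e$. Hence $\nu$ sums to $1$ over each of the $\deg v$ components of $T\setminus\{v\}$, and $\nu_v=2-\deg v=\kappa_v$. Since $\kappa_v\ne0$, we conclude that $\varepsilon_v=1$. \qed

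\subsection{The Local Distribution of a Metric Graph}

With local distributions, the edge lengths can be read off directly, whether or not the graph is a tree.

\begin{theorem}[Local Injectivity of Local Distributions for Metric Graphs \Loc]\label{thm:local}
If metric graphs $G,G'$ satisfy $\Lh(G,G')=0$, then they have the same multiset of edge lengths. Consequently, for each $G$ there are only finitely many such $G'$ up to isomorphism, and there is $\epsilon_G>0$ such that any of them with $\dgh(G,G')<\epsilon_G$ is isomorphic to $G$.
\end{theorem}

\begin{proof}
We have $H_G=H_{G'}$, so $|G|=|G'|$ and we may assume that neither graph is a circle. The cost in the definition of $\Lh$ is continuous, so an optimal coupling exists. Under this coupling, $h_G(x,\cdot)=h_{G'}(x',\cdot)$ almost surely. It follows that
\[
\rho(x):=\sup\{r_0\ge0\mid |G|\,h_G(x,r)=2r\text{ for all }0\le r\le r_0\}
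\]
has the same law as the corresponding function on $G'$.

Suppose that $x$ is neither a vertex nor the midpoint of an edge, and that the nearer end $v$ of its edge is at distance $a$. Then $|G|\,h_G(x,r)=2r-\kappa_v(r-a)_+$ for all $r$ up to some radius greater than $a$. Since $\kappa_v\neq0$, we get $\rho(x)=a$. Therefore
\[
\lambda\{\rho>r\}=\sum_e(\ell_e-2r)_+,
\]
and this function of $r$ determines the multiset of edge lengths. A finite collection of intervals can be glued along endpoints in only finitely many ways.
\end{proof}

\subsection{Deformations with Constant Global Distribution}

Theorems \ref{thm:trees} and \ref{thm:local} have no common generalization to global distributions of graphs. One cycle suffices for a counterexample, and counterexamples are dense.

\begin{theorem}[Failure of Local Injectivity for Global Distributions \Loc]\label{thm:family}
Let $G$ be a metric graph and let $\epsilon>0$. There are pairwise nonisometric metric graphs $G_\theta$, $-1<\theta<1$, with a common combinatorial type and edge lengths affine in $\theta$, such that $\beta_1(G_\theta)=\beta_1(G)+1$, $\dgh(G,G_\theta)<\epsilon$, and $H_{G_\theta}$ is independent of $\theta$.
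\end{theorem}

The construction is explicit, and we verify it with Laplace transforms. Let $s>0$ and $z:=e^{-s}$. For a metric graph $X$ with base point $o$, define
\[
S_X:=-s\int_Xz^{d(o,x)}\,\lambda(dx),\qquad
F_X:=\frac{s^2}{2}\iint_{X\times X}z^{d}\,d\lambda\,d\lambda-s|X|,\qquad
R_X:=2F_X-S_X^2-4S_X.
\]
Note that $F_X$ does not depend on $o$. As $|X|=-\lim_{s\to0}S_X/s$, the functions $S_X$ and $R_X$ together determine $H_X$. For a wedge at the base points, we have
\begin{equation}\label{eq:wedge}
S_{X\vee X'}=S_X+S_{X'},\qquad F_{X\vee X'}=F_X+F_{X'}+S_XS_{X'},\qquad R_{X\vee X'}=R_X+R_{X'}.
\end{equation}

\begin{lemma}\label{lem:gadget}
There are pointed metric graphs $Z_\theta$, $-1<\theta<1$, with a common combinatorial type and edge lengths affine in $\theta$, such that $S_{Z_\theta}$ and $R_{Z_\theta}$ are independent of $\theta$. Each $Z_\theta$ has exactly one cycle. This cycle has length $4$ and contains exactly two vertices, which are at distance $1-\theta$.
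\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Scale $Z_\theta$ by a small factor $\alpha>0$ and attach it to a fixed point of $G$. Scaling replaces $s$ by $\alpha s$ in $S$ and $R$, so \eqref{eq:wedge} shows that the resulting graphs $G_\theta$ have the same global distribution. For small $\alpha$ they are $\epsilon$-close to $G$, and the new cycle is the unique shortest cycle. The distance $\alpha(1-\theta)$ between its vertices is then an isometry invariant of $G_\theta$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:gadget}}

An interval of length $\ell$ based at an end has $S=F=z^\ell-1$. Let $X^{[\ell]}$ be obtained by attaching such an interval, the \emph{stem}, to the base point of $X$ and moving the base point to its free end. With $w:=z^\ell$ and $p:=1+S_X$, equation \eqref{eq:wedge} gives $F_{X^{[\ell]}}=F_X+(w-1)p$, and we obtain
\begin{equation}\label{eq:stem}
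S_{X^{[\ell]}}=wp-1,\qquad R_{X^{[\ell]}}=2F_X-2p-w^2p^2+3=R_X+(1-w^2)p^2.
\end{equation}

Put $y:=z^\theta$, and write $\equiv$ for equality up to terms independent of $\theta$. We use three kinds of blocks.
\begin{itemize}
\item The block $I^+(a)$ is an interval of length $a+\theta$ based at an end. It has $S\equiv z^ay$ and $R\equiv-z^{2a}y^2$.
\item The block $Y^+(a,b)$ is $X^{[a+\theta]}$, where $X$ is an interval of length $2(b-\theta)$ based at its midpoint. Here $F_X=z^{2b}y^{-2}-1$ and $p=2z^by^{-1}-1$, so \eqref{eq:stem} gives
\[
S\equiv-z^ay,\qquad R\equiv-z^{2a}y^2+4z^{2a+b}y-4z^by^{-1}+2z^{2b}y^{-2}.
\]
\item The block $K$ is $X^{[1+\theta]}$, where $X$ is a based circle of length $4$ with a star attached by its center at distance $1-\theta$ from the base point. The star has six legs of length $4$ and two of length $2$, so its function $S$ is $\Sigma:=6z^4+2z^2-8$. The isometry type of $X$ is independent of $\theta$, so $F_X\equiv0$. Also $p=2z^2-1+z\Sigma y^{-1}$, and \eqref{eq:stem} gives
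\[
S\equiv(2z^3-z)y,\qquad R\equiv-(2z^3-z)^2y^2-(4z^5-2z^3)\Sigma y-2z\Sigma y^{-1}.
\]
\end{itemize}
The blocks $I^-$ and $Y^-$ are obtained by replacing $\theta$ with $-\theta$, and hence $y$ with $y^{-1}$. Form the wedge of the blocks listed below. Each row includes the indicated multiplicity.
\[
\begin{array}{lccccc}
\toprule
&&\multicolumn{4}{c}{\text{coefficient in $R$ of}}\\
\text{blocks}&S\equiv&y^2&y&y^{-1}&y^{-2}\\
\midrule
1\times K&(2z^3-z)y&-4z^6+4z^4-z^2&-(4z^5-2z^3)\Sigma&-2z\Sigma&0\\
1\times I^+(1)&zy&-z^2&0&0&0\\
2\times Y^+(3,1)&-2z^3y&-2z^6&8z^7&-8z&4z^2\\
2\times I^+(2)&2z^2y&-2z^4&0&0&0\\
2\times Y^+(2,1)&-2z^2y&-2z^4&8z^5&-8z&4z^2\\
4\times I^-(1)&4zy^{-1}&0&0&0&-4z^2\\
3\times Y^-(1,3)&-3zy^{-1}&6z^6&-12z^3&12z^5&-3z^2\\
1\times Y^-(1,1)&-zy^{-1}&2z^2&-4z&4z^3&-z^2\\
\bottomrule
\end{array}
\]
Every column sums to zero except that of $y$, whose sum is
\begin{equation}\label{eq:residual}
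-24z^9+12z^7+44z^5-28z^3-4z=2(z-z^3)(12z^6+6z^4-16z^2-2).
\end{equation}

To remove this term, write $I^+(2)$ or $Y^+(2,1)$ as $X^{[1]}$, so that $p\equiv zy$ or $p\equiv-zy$ respectively. Attach a fixed star with $S=\Sigma'$ at the base point of $X$, that is, at distance $1$ along the stem. This replaces $p$ by $p+\Sigma'$ and adds a term independent of $\theta$ to $R_X$. By \eqref{eq:stem}, up to $\equiv$ it leaves the function $S$ of the block unchanged and adds $\pm2(z-z^3)\Sigma'y$ to its function $R$. The sign is $+$ for $I^+(2)$ and $-$ for $Y^+(2,1)$.

On one copy of $I^+(2)$, attach a star with sixteen legs of length $2$, so that $\Sigma'=16z^2-16$. On one copy of $Y^+(2,1)$, attach a star with twelve legs of length $6$ and six of length $4$, so that $\Sigma'=12z^6+6z^4-18$. Together these cancel \eqref{eq:residual}. All edge lengths are positive for $|\theta|<1$, and the resulting graph $Z_\theta$ has the stated properties. \qed

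\section{Generic Injectivity}\label{sec:generic}

The deformations above depend on many coincidences between edge lengths. For almost every choice of lengths, the graph can be reconstructed.

\begin{theorem}[Injectivity for Generic Metric Graphs \Glo]\label{thm:generic}
Let $G$ be a generic metric graph and let $G'$ be a metric graph with $H_{G'}=H_G$. Then $G'\approx G$ under any one of the following conditions:
\begin{enumerate}
\item[(i)] $G'$ is generic;
\item[(ii)] $G'$ has at most as many edges as $G$;
\item[(iii)] all degrees of $G$ are at most $3$, and either $\beta_1(G')\ge\beta_1(G)$ or $\beta_1(G)\le2$;
\item[(iv)] $\Lh(G,G')=0$.
\end{enumerate}
\end{theorem}

We may exclude circles throughout. In a generic graph, any two vertices $u,v$ are joined by a unique shortest path $P_{uv}$. Call an edge $f$ \emph{short} if $\ell_f=\delta_f$ and \emph{long} otherwise, and let $P_f$ be the shortest path between its ends. Every $P_{uv}$ consists of short edges.

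A \emph{candidate} is a positive number of the form $d(u,v)$, $m(u,f)$ or $c(e,f)$. For example, $\tau_f=m(v_0,f)$ is a candidate. We always label the ends of $e$ and $f$ so that $A\le B$. If $t$ is a candidate, then $2t$ is the length of a closed walk, made up respectively of
\begin{equation}\label{eq:walks}
P_{uv},\,P_{vu};\qquad P_{uv_0},\,f,\,P_{v_1u};\qquad e,\,P_{u_0v_0},\,f,\,P_{v_1u_1}.
\end{equation}
By genericity, $t$ determines how many times this walk uses each edge. The technical input, proved after the theorem, is that no candidate cancels.

\begin{lemma}\label{lem:nocancel}
Let $G$ be generic and not a circle. The breakpoints of $G$ are exactly the candidates. Those which are integer combinations of edge lengths are exactly the distances between distinct vertices. An edge $f$ is long if and only if $J_G(\tau_f)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
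We prove (i) in three steps and then deduce the other cases.

\smallskip\noindent\textbf{First step: matching the edges.} As in the spectral problem \cite{GS,KN}, we extract a basis from the data. A closed walk which uses $e$ has length at least $2\tau_e$. Hence each breakpoint $t$ lies in the rational span of $\{\ell_e\mid\tau_e\le t\}$. This is also the span of $\{\tau_e\mid\tau_e\le t\}$: for a short edge $\tau_e=\ell_e$, and for a long edge $2\tau_f-\ell_f$ is a sum of lengths of short edges, each less than $\tau_f$. So the $\tau_e$ are rationally independent, and they are precisely the breakpoints which are not in the rational span of smaller breakpoints.

We may thus identify the edges of $G$ and $G'$ through the values $\tau_e$. By Lemma \ref{lem:nocancel}, this matches short edges with short edges of the same length.

\smallskip\noindent\textbf{Second step: the short edges.} Let $G_0$ be the subgraph consisting of $V$ and the set $E_0$ of short edges. It is connected and isometrically embedded in $G$. Let $\Lambda$ be the group generated by the lengths of the short edges, and identify $\Lambda/2\Lambda$ with $\F_2^{E_0}$. The cycle space $H_1(G_0;\F_2)$ is spanned by isometric cycles. By Lemma \ref{lem:ridge}, it is therefore the span of the classes of those $2t\in\Lambda$ with $J_G(t)>0$, and so it is the same subspace for $G$ and $G'$.

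The boundary map identifies the quotient by this subspace with the space of even subsets of $V$. Under this identification, the breakpoints in $\Lambda$ give exactly the two-element subsets. We obtain a linear isomorphism $\phi$ from the even subsets of $V$ to those of $V'$ which preserves two-element subsets and sends the ends of each short edge in $G$ to its ends in $G'$.

The map $\phi$ is induced by a bijection $V\to V'$, by an argument going back to Whitney \cite{Wh}. Fix $o\in V$. The pairs $\phi\{o,v\}$, $v\ne o$, intersect pairwise, since their sums are pairs. They are linearly independent, so they do not form a triangle, and hence they share a point $o'$. Send $o$ to $o'$ and send $v$ to the other element of $\phi\{o,v\}$. We can now identify $G_0$ with $G_0'$, together with their vertex sets.

\smallskip\noindent\textbf{Third step: the long edges.} For a long edge $f$, let $\mathcal B_f$ be the set of breakpoints in $\tau_f+\Q\Lambda$. By \eqref{eq:walks}, it consists of the numbers $m(u,f)$ with $u\in V$ and $c(e,f)$ with $e\in E_0$. We claim that a short edge $g$ lies outside $P_f$ if and only if $\ell_g$ has a positive coefficient in $t-\tau_f$ for some $t\in\mathcal B_f$.

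If $g$ lies outside $P_f$, take $t=c(g,f)$. If $g$ lies on $P_f$, then $c(g,f)=\tau_f$, and we must check that none of the other walks uses $g$ twice. Suppose that $g$ lies on both $P_{u_0v_0}$ and $P_{u_1v_1}$, where we take $u_0=u_1=u$ in the case of $m(u,f)$. Because $g$ lies on a shortest path from $v_0$ to $v_1$, these two paths traverse it in opposite directions. Deleting $g$ and exchanging their tails gives
\[
d_{01}+d_{10}\le d_{00}+d_{11}-2\ell_g.
\]
This is impossible if $A\le B$ or $u_0=u_1$, which proves the claim.

So $P_f$ has the same edges in $G$ and $G'$. Either $f$ has the same two distinct ends in both graphs, or it is a loop in both. In each case it has the same length $2\tau_f-\delta_f$.

It remains to locate the loops. If $f$ is a loop at $v$, then $m(u,f)=\tau_f+d(u,v)$ and $c(e,f)=\tau_f+m(v,e)$. Lemma \ref{lem:nocancel} gives
\[
(\mathcal B_f-\tau_f)\cap\Lambda=\{d(u,v)\mid u\in V\}.
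\]
This set determines $v$ when $|V|\ge3$, because distinct pairs of distinct vertices have distinct distances. If $|V|=1$ there is nothing to prove. If $|V|=2$, then loops $f\ne f'$ share a vertex if and only if $\tau_f+\tau_{f'}$ is a breakpoint, as $c(f,f')$ is the only candidate which involves both. This locates the loops up to exchanging the two vertices, and that exchange preserves all other edges. Thus $G'\approx G$ in case (i).

\smallskip\noindent\textbf{The remaining cases.} The breakpoints of $G$ span a rational vector space of dimension $|E|$, and by Lemma \ref{lem:formula} they lie in the span of the edge lengths of $G'$. So (ii) implies (i). In (iii), Theorem \ref{thm:hom} shows that $\beta_1(G)\le2$ forces $\beta_1(G')\ge\beta_1(G)$, and Lemma \ref{lem:edges} then gives (ii). Finally, (iv) implies (i) by Theorem \ref{thm:local}.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:nocancel}}

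Every breakpoint is a candidate, by Lemma \ref{lem:formula}. For a candidate $t$, let $W_t$ be the subgraph traced by the walk in \eqref{eq:walks}. It depends only on $t$. We first list its possible shapes.

Consider $t=m(u,f)$. The shortest paths from $u$ to the vertices form a tree. If $f$ belongs to this tree, then it is the last edge of some $P_{uv}$ and $t=d(u,v)$. Otherwise the walk uses $f$ once, and $W_t$ is a cycle through $f$ together with a possibly trivial \emph{tail} ending at $u$. In this case $f$ is the only edge of $W_t$ outside the tree.

Consider $t=c(e,f)$. If neither $e$ nor $f$ lies on $P_{u_0v_0}\cup P_{u_1v_1}$, then the walk uses $f$ once and never backtracks, so $W_t$ has no leaf. Otherwise, say $f$ lies on $P_{u_0v_0}$. Then $d_{00}=d_{01}+\ell_f$, and $A\le B$ forces $d_{10}=d_{11}+\ell_f$. So the shortest paths from $v_0$ to both ends of $e$ begin with $f$. Whenever this happens, we have $A=B$ and $c(e,f)=m(v_0,e)$.

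It follows that for a candidate which is not a vertex distance, the walk uses some edge exactly once. Such a candidate is not an integer combination of edge lengths. We now show that every candidate is a breakpoint. Note that $[m(u,f)]$ occurs in \eqref{eq:Q} once for each half-edge at $u$ which does not belong to $f$.

\smallskip\noindent\textbf{Case 1: $t=d(u,v)$.} The terms $[d_{ij}]$ and $[\delta_f]$ contribute $1$ for each choice of a half-edge at $u$ and a half-edge at $v$. The only $m$-terms equal to $t$ pair $u$ with the last edge of $P_{uv}$, or $v$ with the first. If $P_{uv}$ has at least two edges, these contribute $-2\deg u-2\deg v$, and the first and last edges give the only $c$-term, which contributes $4$. If $P_{uv}$ is a single edge, they contribute $-2(\deg u-1)-2(\deg v-1)$ and there is no $c$-term. Either way, $Q_G(t)=\kappa_u\kappa_v\ne0$.

\smallskip\noindent\textbf{Case 2: $t=m(u,f)$ and $W_t$ is a cycle with a nontrivial tail.} Then $W_t$ determines its leaf $u$, and hence $f$, which is not incident to $u$. The only other term equal to $t$ is $c(g,f)$, where $g$ is the edge of the tail at $u$. So $Q_G(t)=4-2\deg u\ne0$.

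\smallskip\noindent\textbf{Case 3: $t=m(u,f)$ and $W_t$ is a cycle.} The antipode $y$ of $u$ lies in the interior of $f$, and the two halves of $W_t$ are the only shortest paths from $u$ to $y$. For antipodal pairs close to $(u,y)$, any path which uses an edge outside $W_t$ is therefore still longer than $t$. These pairs are at distance $t$, and $J_G(t)>0$ by Lemma \ref{lem:ridge}.

\smallskip\noindent\textbf{Case 4: none of the above.} Only $c$-terms contribute, so $Q_G(t)>0$.

\smallskip
Finally, if $f$ is long then $\tau_f=m(v_0,f)$ falls under Case 3. If $f$ is short then $2\tau_f=2\ell_f$ is not the length of a cycle, so $J_G(\tau_f)=0$ by Lemma \ref{lem:ridge}. \qed

\section{Discussion}\label{sec:discussion}

Table \ref{tab:summary} records, for each Betti number, whether \Loc\ and \Hom\ hold for every graph $G$ with that Betti number, when $G$ is compared with arbitrary metric graphs. For the global distribution the two problems have different thresholds: local injectivity fails with the first cycle, and characterization of homotopy type fails with the second.

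\begin{table}[ht]
\centering
\caption{Inverse problems for metric graphs with normalized length measure.}\label{tab:summary}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Local distribution}&\multicolumn{2}{c}{Global distribution}\\
\cmidrule(r){2-3}\cmidrule(r){4-5}
&\Loc&\Hom&\Loc&\Hom\\
\midrule
$\beta_1=0$&yes, Thm \ref{thm:local} (see also \cite{MN})&yes \cite{MN}&yes, Thm \ref{thm:trees}&yes, Thm \ref{thm:hom}\\
$\beta_1=1$&yes, Thm \ref{thm:local}&yes \cite{MN}&no, Thm \ref{thm:family}&yes, Thm \ref{thm:hom}\\
$\beta_1\ge2$&yes, Thm \ref{thm:local}&yes \cite{MN}&no, Thm \ref{thm:family}&no, Thm \ref{thm:hom}\\
\bottomrule
\end{tabular}
\end{table}

One point is not settled here. The theorem of Boutin and Kemper compares point clouds of the same cardinality, and Theorem \ref{thm:generic} has a similar limitation. Outside of case (iii), it does not exclude a nongeneric graph with more edges and the same global distribution.

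\begin{question}
Is every generic metric graph determined by its global distribution among all metric graphs?
\end{question}

\end{document}
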